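\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\title[Interpolation hypersurfaces for degenerate or unbounded weights]
{Interpolation Hypersurfaces for Bargmann-Fock spaces with degenerate or
unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\lf}{\mathfrak{bf}}
\newcommand{\noi}{\noindent}
\newcommand{\rmk}{\noi {\bf Remark.}\ \ }
\newcommand{\co}{{\mathscr O}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cd}{{\mathscr D}}
\newcommand{\cq}{{\mathcal Q}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar \partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
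\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{defn}{Definition}

\begin{document}
\begin{abstract}
Ortega-Cerd\`a, Schuster and Varolin proved that holomorphic functions extend,
with weighted $L^p$ bounds, from a uniformly flat hypersurface of density less
than one in $\C^n$. They assume that the curvature of the weight lies between
two positive constants. We determine what happens when either bound is removed.

Without the lower bound, we describe the traces of $L^p$ functions on an
arbitrary divisor of density less than $p/2$, for $0<p\le 2$. This proves a
conjecture of Pingali and Varolin on singular hypersurfaces for all weights of
bounded curvature, and we show that the conjecture is false otherwise. Without
the upper bound, the critical density for smooth hypersurfaces remains $1$ for
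$0<p\le 2$. Both constants are sharp. In both cases extension can fail for every
$p>2$, even from a hyperplane of density zero.
\end{abstract}

\maketitle

\section*{Introduction}
\addtocounter{section}1

Let $\vp$ be a plurisubharmonic function on $\C^n$ and let $W$ be the divisor of
an entire function $T\not\equiv0$. A holomorphic function on $W$ is an entire
function $f$ taken modulo $T$, and its \emph{extensions} are the elements of
$f+T\co(\C^n)$. For $0<p<\infty$ we put
\[
\BF^p_\vp(\C^n):=\left\{F\in\co(\C^n)\ ;\ \int_{\C^n}|F|^pe^{-p\vp}<\infty\right\}
\]
and, if $W$ is reduced,
\[
\lf^p_\vp(W):=\left\{f\in\co(W)\ ;\ \int_W|f|^pe^{-p\vp}<\infty\right\}.
\]
The integrals refer to Euclidean volume and area, and $p=\infty$ has its usual
meaning. We call $W$ an \emph{interpolation hypersurface} if every
$f\in\lf^p_\vp(W)$ has an extension in $\BF^p_\vp(\C^n)$. With
$\omega=\ii\di\dbar|z|^2$, the theory has been developed mostly under the two
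hypotheses
\begin{enumerate}
\item[(L)] $\ii\di\dbar\vp\ge c\,\omega$ for some $c>0$,
\item[(U)] $\ii\di\dbar\vp\le C\omega$ for some $C<\infty$.
\end{enumerate}

Write $v_r(z)$ for the mean of a function $v$ over the ball $B(z,r)$. The upper
density $D^+(W)$ is the infimum of the numbers $\alpha>0$ such that
$\alpha\vp_r-(\log|T|)_r$ is plurisubharmonic for all large $r$. A smooth
hypersurface is \emph{uniformly flat} if it has a tubular neighborhood of
constant radius. Ortega-Cerd\`a, Schuster and Varolin \cite[Theorem 1]{osv}
proved that under (L) and (U), and for $1\le p\le\infty$, a uniformly flat
hypersurface with $D^+(W)<1$ is an interpolation hypersurface.

Our purpose is to find the sharp form of this theorem when (L) or (U) is
dropped. We use the following version of the density.

\begin{defn}
The density $\cd_\vp(W)$ is the infimum of the numbers $\alpha>0$ for which
\begin{equation}\label{density}
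\alpha\vp=(\log|T|)_1+v+b
\end{equation}
with $v$ plurisubharmonic and $b$ bounded.
\end{defn}

\rmk {\it Under {\rm(U)} one has $\cd_\vp(W)\le D^+(W)$, with equality if
{\rm(L)} holds too (Proposition~\ref{compare}). Without {\rm(U)}, the average
$\vp_r$ no longer determines the space. For instance, if $\sigma$ is the
Weierstrass function of a square lattice and $\vp=\log|\sigma|$, then a point of
$\C$ has $D^+=0$ although $\BF^2_\vp(\C)=\{0\}$.}

\medskip

On a divisor with arbitrary singularities, the size of a function has to be
measured by its local extensions.

\begin{defn}
For $f\in\co(W)$, $0<\rho\le1$ and $a\in\C^n$, let
\[
N_\rho f(a):=\inf_G\ \max_{\overline{B(a,\rho)}}|f+TG|\,e^{-\vp},
\]
where $G$ runs over the functions holomorphic near $\overline{B(a,\rho)}$.
\end{defn}

The function $N_\rho f$ is upper semicontinuous. Our first two results dispense
with (L).

\begin{thm}\label{trace-thm}
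Let $\vp$ satisfy {\rm(U)} and let $0<p\le2$. Let $W$ be any divisor, possibly
singular or non-reduced, with $\cd_\vp(W)<p/2$. Then for each $\rho\in(0,1]$
there is a constant $C$ such that for all $f\in\co(W)$,
\[
\frac1C\int_{\C^n}(N_\rho f)^p\le\inf_F\int_{\C^n}|F|^pe^{-p\vp}
\le C\int_{\C^n}(N_\rho f)^p ,
\]
where $F$ runs over the extensions of $f$.
\end{thm}

To pass from $N_\rho f$ to the norm of $\lf^p_\vp(W)$ we need one local
condition on $W$.
\begin{enumerate}
\item[(R)] $W$ is reduced, and no sequence of translates of $W$ converges, in
the sense of currents, to a divisor with a multiple component.
\end{enumerate}
Smooth uniformly flat hypersurfaces satisfy (R). So do the singular uniformly
flat hypersurfaces of \cite{pv}. In balls of a fixed size these consist of
boundedly many graphs of bounded curvature, at mutual angles bounded from below.

\begin{thm}\label{sing-thm}
Let $\vp$ satisfy {\rm(U)} and let $0<p\le2$. If $W$ satisfies {\rm(R)} and
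$\cd_\vp(W)<p/2$, then $W$ is an interpolation hypersurface.
\end{thm}

If we keep (L) and drop (U), there is no loss in the density.

\begin{thm}\label{lower-thm}
Let $\vp$ satisfy {\rm(L)} and let $0<p\le2$. If $W$ is smooth and uniformly
flat and $\cd_\vp(W)<1$, then $W$ is an interpolation hypersurface.
\end{thm}

Given $p$ and a class of weights, call \emph{critical density} the largest
$d\ge0$ with the following property: for every $\vp$ in the class, every smooth
uniformly flat $W$ with $\cd_\vp(W)<d$ is an interpolation hypersurface.

\begin{thm}\label{sharp-thm}
{\rm(a)} For $n\ge2$ the critical densities are as follows.
\[
\begin{array}{l|c|c}
\text{hypotheses on }\vp&\ 0<p\le2\ &\ 2<p\le\infty\ \\ \hline
\mathrm{(L)}\text{ and }\mathrm{(U)}&1&1\\
\mathrm{(L)}&1&0\\
\mathrm{(U)}&p/2&0\\
\text{none}&p/2&0
\end{array}
\]
For each entry $0$, extension fails from a hyperplane of density zero.

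{\rm(b)} Theorem~\ref{sing-thm} is false without {\rm(U)}. There is a polynomial
weight on $\C^3$ satisfying {\rm(L)} for which the union of two coordinate
hyperplanes has $\cd_\vp=D^+=0$ and is not an interpolation hypersurface for
$p=2$.
\end{thm}

The geometric point behind Theorem~\ref{trace-thm} is this. The density
hypothesis forces $W$ to be nearly invariant under translation in any direction
in which $\vp$ has little curvature. A partition of unity ignores this
invariance, and this is why (L) is needed to patch local extensions. We
construct instead a smooth extension which commutes with translations. Its
$\dbar$ is small in precisely the directions where the curvature is small.

\medskip

The closest earlier work is that of Pingali and Varolin \cite{pv}. For $p=2$,
and under (L) and (U), they extended the theorem of \cite{osv} to singular
uniformly flat hypersurfaces. They conjectured that the same holds for every
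plurisubharmonic weight with $D^+(W)<1$. Theorem~\ref{sing-thm} proves this under
(U), and Theorem~\ref{sharp-thm}(b) disproves it in general. They also observed
that for smooth $W$ the Ohsawa--Takegoshi theorem makes the curvature bounds
unnecessary. Their argument gives the case $p=2$ of Theorem~\ref{lower-thm} and,
for smooth uniformly flat $W$, of Theorem~\ref{sing-thm}. Combined with the
$L^p$ iteration of Berndtsson and P\u aun \cite{bp}, it gives extension below the
density $p/2$ in the last row of the table. It does not apply to singular $W$,
since its estimate involves the measure $|dT|^{-2}$. The theorem of \cite{cdm}
does allow semipositive curvature and arbitrary singularities, but it is
qualitative. Local obstructions to extension from singular varieties with
arbitrary weights appear in \cite{gl}, and the role of flatness is examined in
\cite{pv2,wz}. The passage from local to global extensions, with loss in the
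weight, goes back at least to Berenstein and Taylor \cite{bt}.

Sharpness in Theorem~\ref{sharp-thm} refers to classes of weights. We do not
claim that the density condition is necessary for an individual hypersurface,
and we do not consider sampling.

Section~\ref{reg-section} replaces the weight by an equivalent one whose
curvature varies slowly. Section~\ref{trace-section} contains the construction
of the smooth extension and the proofs of Theorems~\ref{trace-thm} and
\ref{sing-thm}. Theorem~\ref{lower-thm} is proved in Section~\ref{lower-section}
and Theorem~\ref{sharp-thm} in Section~\ref{sharp-section}.
Section~\ref{appl-section} gives an application to spaces of Paley--Wiener type.

\section{Regularization of the weight}\label{reg-section}

For $\xi\in\C^n$ let $\di_\xi=\sum\xi_j\,\di/\di z_j$ and
$\dbar_\xi=\sum\bar\xi_j\,\di/\di\bar z_j$. The Levi form of $v$ is
\[
\cl v(\xi,\xi')=\di_\xi\dbar_{\xi'}v,\qquad \cl v(\xi)=\cl v(\xi,\xi),
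\]
and $\cl_zv$ denotes its value at $z$. We write $A\lesssim B$ for $A\le CB$, and
$A\simeq B$ if also $B\lesssim A$.

We recall a standard fact (\cite{bo}, \cite[Lemma 6]{lind}). If $v$ is
plurisubharmonic and $\cl v\le M$, then for each $a$ there is $q\in\co(B(a,3))$
with
\begin{equation}\label{potential}
|v-\Re q|\le C(n,M)\quad\text{on }B(a,3).
\end{equation}
The sub-mean value property of $|Fe^{-q}|^p$ then gives, for entire $F$,
\begin{equation}\label{submean}
\max_{\overline{B(a,1)}}|F|^pe^{-pv}\le C(n,M,p)\int_{B(a,2)}|F|^pe^{-pv}.
\end{equation}

\subsection*{A slowly varying kernel}

Fix $\ve\in(0,1]$ and let $k(x)=c_\ve e^{-\ve\sqrt{1+|x|^2}}$, normalized to
have integral $1$ over $\C^n$. Then
\begin{equation}\label{slow}
k(x+w)\le e^{\ve|w|}k(x).
\end{equation}
Let $\Gamma$ be the radial solution of $\Delta\Gamma=k-\delta_0$ that vanishes
at infinity. Its radial derivative at radius $t$ is
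$-c_nt^{1-2n}\int_{|y|>t}k$. Thus $\Gamma$ is positive, integrable and
exponentially decreasing, and
\begin{equation}\label{gamma}
|\nabla\Gamma(x)|\lesssim(1+|x|^{1-2n})\,k(x).
\end{equation}
We say that a plurisubharmonic function $v$ has \emph{bounded mass} if
$\sup_z\int_{B(z,1)}\Delta v<\infty$.

\begin{lem}\label{sharp-lem}
If $v$ has bounded mass, the distribution $v^\sharp:=v+\Gamma*\Delta v$ is a
smooth function, $v\le v^\sharp$, and $\cl v^\sharp=k*\cl v$ is bounded.
Moreover $v^\sharp-v_r$ is bounded for every $r>0$.
\end{lem}

\begin{proof}
The coefficients of $\cl v$ are measures dominated by $\Delta v$, so all the
convolutions converge. We have
$\cl(\Gamma*\Delta v)=\Delta\Gamma*\cl v=k*\cl v-\cl v$, and the first
assertions follow. Likewise $v_r=v+\Gamma_r*\Delta v$, where $\Gamma_r$ is
defined as $\Gamma$ was, with the normalized characteristic function of $B(0,r)$
in place of $k$. The function $\Gamma-\Gamma_r$ is bounded and exponentially
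decreasing, so its convolution with $\Delta v$ is bounded.
\end{proof}

Suppose that (U) and \eqref{density} hold. Integrating the Laplacian of
\eqref{density} against the translates of a fixed test function, we see that
$\log|T|$ and $v$ have bounded mass.

\begin{prop}\label{compare}
If {\rm(U)} holds then $\cd_\vp(W)\le D^+(W)$. If {\rm(L)} holds as well, the
two densities are equal.
\end{prop}

\begin{proof}
If $\alpha\vp_r-(\log|T|)_r$ is plurisubharmonic, then $\log|T|$ has bounded
mass. Hence $(\log|T|)_r-(\log|T|)_1$ is bounded. So is $\vp_r-\vp$, and
\eqref{density} follows. Conversely, assume \eqref{density}. Test its Levi form
against a cut-off function with bounded second derivatives, equal to $1$ on
$B(z,r+1)$ and supported in $B(z,r+2)$. For unit vectors $\xi$ and $r\ge1$ we
get
\[
\int_{B(z,r)}\cl\log|T|(\xi)\le\alpha\int_{B(z,r)}\cl\vp(\xi)+Cr^{2n-1}.
\]
Under (L) this implies $D^+(W)\le\alpha$.
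\end{proof}

\subsection*{The singularity}

Assume that $\log|T|$ has bounded mass, and set
\[
\lambda:=(\log|T|)^\sharp,\qquad
s:=\log|T|-\lambda=-\Gamma*\Delta\log|T|\le0 .
\]
Apart from the choice of kernel, $s$ is the singularity used in \cite{bo,osv}.
By \eqref{potential} there are $q_a\in\co(B(0,3))$ such that the functions
$T_a(w):=T(a+w)e^{-q_a(w)}$ satisfy
\begin{equation}\label{Ta}
|T_a(w)|\simeq e^{s(a+w)},\qquad |w|<3,
\end{equation}
uniformly in $a$.

\begin{lem}\label{s-lem}
\begin{enumerate}
\item The closure of $\{T_a\ ;\ a\in\C^n\}$ in $\co(B(0,3))$ is compact and does
not contain $0$.
\item For each $d>0$ there is a constant $C_d$ such that
\[
|\dbar_\xi s(z)|^2\le C_d\,\cl_z\lambda(\xi)\qquad\text{whenever }\dist(z,W)\ge d .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The $T_a$ are uniformly bounded. By Lemma~\ref{sharp-lem}, the mean of
$\log|T_a|$ over the unit ball is bounded from below. This proves (1).

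Let $\Theta=\cl\log|T|$, a positive matrix-valued measure carried by $W$, and
let $e_j$ be the coordinate vectors. Moving one derivative onto $\Gamma$ gives
\[
\di_\xi s=-4\sum_j(\di_{e_j}\Gamma)*\Theta(\xi,e_j).
\]
At distance at least $d$ from $W$, the bound \eqref{gamma} and the
Cauchy--Schwarz inequality yield
\[
|\di_\xi s|\lesssim\sum_j\bigl(k*\Theta(\xi)\bigr)^{1/2}\bigl(k*\Theta(e_j)\bigr)^{1/2}
\lesssim\cl\lambda(\xi)^{1/2}.
\]
Since $s$ is real, $|\dbar_\xi s|=|\di_\xi s|$.
\end{proof}

\begin{lem}\label{normal-lem}
Suppose that {\rm(U)} and \eqref{density} hold. After adding a bounded function
to $\vp$, we may assume that $\vp$ is smooth and that, for some $M$,
\begin{equation}\label{normal}
0\le\cl\lambda\le\alpha\,\cl\vp,\qquad\cl\vp\le M,\qquad
\cl_{z+w}\vp\le e^{\ve}\cl_z\vp\quad\text{for }|w|\le1 .
\end{equation}
\end{lem}

\begin{proof}
The function $(\lambda+v^\sharp)/\alpha$ satisfies \eqref{normal}, by
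Lemma~\ref{sharp-lem} and \eqref{slow}. We have $v=\alpha\vp-\lambda+O(1)$, where
$\vp$ and $\lambda$ have bounded Laplacian. Hence $v_1-v$ is bounded, and so is
$v^\sharp-v$. Thus $(\lambda+v^\sharp)/\alpha=\vp+O(1)$.
\end{proof}

\section{Degenerate weights: The proofs of Theorems~\ref{trace-thm} and
\ref{sing-thm}}\label{trace-section}

\subsection{The smooth extension}

In this subsection we assume \eqref{normal} with $\alpha<1$, we fix
$\rho\in(0,1]$, and we put $u:=\vp-\lambda$. Then
\[
(1-\alpha)\cl\vp\le\cl u\le\cl\vp .
\]
Constants may depend on $T$, $\ve$ and $\rho$, but they depend on $\vp$ only
through $M$. For functions of two variables $(a,w)$, the operator $\dbar_\xi$
acts in $a$.

We shall divide by $T$, approximately, by taking weighted means over circles
that avoid $W$.

\subsubsection*{Choice of the circles}

\begin{lem}\label{mu-lem}
There is a bounded smooth function $\mu\ge0$ on $\C^n\times\overline{B(0,\rho)}$
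such that
\begin{enumerate}
\item $\mu(a,e^{\ii\theta}w)=\mu(a,w)$ and $\int_{B(0,\rho)}\mu(a,w)\,dV(w)=1$,
\item $s(a+w)\ge-C$ on the support of $\mu$,
\item $|\dbar_\xi\mu(a,w)|^2\le C\,\cl_a\vp(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let
\[
J(a,w)=\frac1{2\pi}\int_0^{2\pi}e^{-2s(a+e^{\ii\theta}w)}\,d\theta\in[1,\infty].
\]
We claim that for some $J_0$ the set $\{w\in B(0,\rho)\ ;\ J(a,w)\le J_0\}$ has
volume at least $1/J_0$, whatever $a$ is. Otherwise choose $a_j$ violating this
with $J_0=j$. By Lemma~\ref{s-lem}(1) we may assume that
$T_{a_j}\to S\not\equiv0$. The zeros of $S$ on some line through $0$ are
discrete, so $S$ has no zeros on some circle $\{e^{\ii\theta}w_0\}$ with
$|w_0|<\rho$. By \eqref{Ta}, the $J(a_j,\cdot)$ are then uniformly bounded on a
fixed neighborhood of $w_0$ for large $j$, a contradiction.

Next suppose that $J(a,w)\le2J_0$, and let
$t=\min_\theta|T_a(e^{\ii\theta}w)|$. The $T_a$ are uniformly Lipschitz on
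$B(0,2)$, so
\[
J(a,w)\gtrsim\int_0^1(t+\theta)^{-2}\,d\theta .
\]
Thus $t$ is bounded from below. It follows that $s\ge-C$ on the circle
$\{a+e^{\ii\theta}w\}$, and that the distance from this circle to $W$ is bounded
from below. In particular $J$ is smooth near $(a,w)$. By Lemma~\ref{s-lem}(2)
and \eqref{normal},
\[
|\dbar_\xi J(a,w)|^2\lesssim\cl_a\vp(\xi).
\]

Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[1,J_0]$ and to
$0$ on $[2J_0,\infty]$. By Fatou's lemma the set $\{J>2J_0\}$ is open, so
$\chi\circ J$ is smooth. The function
\[
\mu(a,w)=\chi(J(a,w))\Big/\int_{B(0,\rho)}\chi(J(a,w'))\,dV(w')
\]
has the required properties, since the denominator is at least $1/J_0$.
\end{proof}

\subsubsection*{The phase}

For $|w|\le1$ define the smooth function
\[
P(a,w):=\frac2\pi\int_\D\frac{(\di_wu)(a+\zeta w)}{1-\bar\zeta}\,dA(\zeta).
\]

\begin{lem}\label{P-lem}
\begin{enumerate}
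\item The function $e^{\ii\theta}\mapsto P(a,e^{\ii\theta}w)$ extends
holomorphically to $\D$, with value $0$ at the origin.
\item $|\Re P(a,w)-u(a+w)+u(a)|\le M$.
\item $|\dbar_\xi P(a,w)|^2\le C\,\cl_a\vp(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi(\zeta)=u(a+\zeta w)$, and let $\hat\phi(j)$ be its Fourier
coefficients on the unit circle. Stokes' formula gives
$\int_\D\phi_\zeta\,\bar\zeta^{\,j-1}dA=\pi\hat\phi(j)$ for $j\ge1$. Therefore
\[
P(a,e^{\ii\theta}w)
=\frac2\pi\int_\D\frac{e^{\ii\theta}\phi_\zeta}{1-e^{\ii\theta}\bar\zeta}\,dA
=2\sum_{j\ge1}\hat\phi(j)e^{\ii j\theta}.
\]
This proves (1) and shows that $\Re P(a,w)=\phi(1)-\hat\phi(0)$. Since
$0\le\phi_{\zeta\bar\zeta}\le M$, we have $0\le\hat\phi(0)-\phi(0)\le M$, whence
(2). Finally
\[
\dbar_\xi P(a,w)=\frac2\pi\int_\D\frac{\cl_{a+\zeta w}u(w,\xi)}{1-\bar\zeta}\,dA(\zeta).
\]
The form $\cl u$ is semipositive, so
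$|\cl_{a+\zeta w}u(w,\xi)|^2\le M\cl_{a+\zeta w}u(\xi)\le eM\cl_a\vp(\xi)$. This
gives (3).
\end{proof}

\subsubsection*{Approximate division}

For $F$ holomorphic near $\overline{B(a,\rho)}$ we set
\[
\cq F(a):=\int_{B(0,\rho)}\frac{F(a+w)}{T(a+w)}\,e^{-P(a,w)}\mu(a,w)\,dV(w).
\]
By Lemma~\ref{mu-lem}(2) the integrand is smooth, so $\cq F$ is smooth near $a$.

\begin{prop}\label{smooth-ext}
For an entire function $f$, let $\tilde f=f-T\cq f$. Then at every point
\begin{equation}\label{key}
|\tilde f|\,e^{-\vp}\le C\,N_\rho f\qquad\text{and}\qquad
|\dbar_\xi\cq f|^2e^{-2u}\le C\,(N_\rho f)^2\,\cl\vp(\xi).
\end{equation}
\end{prop}

\begin{proof}
Let $G$ be holomorphic near $\overline{B(a,\rho)}$. By Lemma~\ref{P-lem}(1), the
mean of $G(a+w)e^{-P(a,w)}$ over each circle $\{e^{\ii\theta}w\}$ is $G(a)$. By
Lemma~\ref{mu-lem}(1) it follows that $\cq(TG)=G$ near $a$. Hence $\tilde f(a)$
and $\dbar\cq f(a)$ do not change if $f$ is replaced by $F=f+TG$.

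On the support of $\mu$, Lemmas~\ref{mu-lem}(2) and \ref{P-lem}(2) give
\[
\left|\frac{F(a+w)}{T(a+w)}\,e^{-P(a,w)}\right|
\lesssim|F(a+w)|\,e^{-\vp(a+w)}\,e^{u(a)}.
\]
Since $|T|\le e^\lambda$, we obtain
$|\tilde f(a)|e^{-\vp(a)}\lesssim\max_{\overline{B(a,\rho)}}|F|e^{-\vp}$. The
quotient $F/T$ is holomorphic off $W$, so
\[
\dbar_\xi\cq F(a)=\int_{B(0,\rho)}\frac{F(a+w)}{T(a+w)}\,e^{-P}
\left(\dbar_\xi\mu-\mu\,\dbar_\xi P\right)dV(w).
\]
By part (3) of the two lemmas, the last factor is $O(\cl_a\vp(\xi)^{1/2})$.
Taking the infimum over $G$ gives \eqref{key}.
\end{proof}

\subsection{The proof of Theorem~\ref{trace-thm}}

The first inequality follows by integrating \eqref{submean}. For the second we
use H\"ormander's theorem in the following form \cite{dem}. Let $\vp$ be smooth
and strictly plurisubharmonic, let $\delta>0$, and let $\Psi-\delta\vp$ be
plurisubharmonic. If a smooth function $g_0$ satisfies
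$|\dbar_\xi g_0|^2\le H\,\cl\vp(\xi)$ for all $\xi$, then there is $g$ with
$g-g_0$ entire and
\begin{equation}\label{horm}
\int_{\C^n}|g|^2e^{-\Psi}\le\frac1\delta\int_{\C^n}He^{-\Psi}.
\end{equation}

Choose $\alpha<p/2$ for which \eqref{density} holds. Then choose $\ve$ so small
that
\[
\delta:=2(1-\alpha)-(2-p)e^\ve>0 .
\]
By Lemma~\ref{normal-lem} we may assume \eqref{normal}. Let
$A=\int(N_\rho f)^p<\infty$.

For $0<\eta\le1$ the weight $\vp_\eta=\vp+\eta|z|^2$ satisfies \eqref{normal}
with $M+1$ in place of $M$. Let $N$ be the function $N_\rho f$ formed with
$\vp_\eta$, so that $\int N^p\le A$. We also form $u$, $\cq$ and $\tilde f$ with
$\vp_\eta$. Let $I_\eta$ be the infimum of $\int|F|^pe^{-p\vp_\eta}$ over the
extensions of $f$. It is enough to prove that
\begin{equation}\label{goal}
I_\eta\le CA\qquad\text{with $C$ independent of $\eta$}.
\end{equation}
Indeed, $f+T\co(\C^n)$ is closed under locally uniform limits, so we can then
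let $\eta\to0$, using Montel's theorem and Fatou's lemma.

\subsubsection*{The case $p=2$}

Apply \eqref{horm} to $g_0=\cq f$, with the weight $\vp_\eta$ and $\Psi=2u$. By
\eqref{key}, $\int|g|^2e^{-2u}\lesssim A$. The function
\[
\tilde f+Tg=f+T(g-\cq f)
\]
is an extension of $f$. Since $|T|\le e^\lambda$, we obtain \eqref{goal}.

\subsubsection*{The case $p<2$}

We first check that $I_\eta<\infty$. If $|a-a'|\le\rho/2$ then
$N_{\rho/2}f(a)\le N_\rho f(a')$. So $N_{\rho/2}f$ is bounded and lies in $L^p$,
hence in $L^2$. The case $p=2$ provides an extension in $\BF^2_\vp(\C^n)$, and by
H\"older's inequality this extension lies in $\BF^p_{\vp_\eta}(\C^n)$.

We now adapt the iteration of Berndtsson and P\u aun \cite{bp}. Let $F\not\equiv0$
be any extension in $\BF^p_{\vp_\eta}(\C^n)$; if $0$ is an extension there is
nothing to prove. Put
\[
m(a)=\max_{|w|\le1}\ \bigl(\log|F(a+w)|-\vp_\eta(a+w)\bigr).
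\]
The function $m$ is continuous. We have $N\le e^m$, and
$\int e^{pm}\lesssim\int|F|^pe^{-p\vp_\eta}$ by \eqref{submean}. By the last
inequality in \eqref{normal}, $m+e^\ve\vp_\eta$ is a maximum of plurisubharmonic
functions, and so is plurisubharmonic. Thus, if
\[
\Psi=2u+(2-p)m,
\]
then $\Psi-\delta\vp_\eta$ is plurisubharmonic. Apply \eqref{horm} to
$g_0=\cq f$ with this $\Psi$. By \eqref{key}, the new extension
$F'=\tilde f+Tg$ satisfies
\[
\int|F'|^2e^{-2\vp_\eta}e^{-(2-p)m}\lesssim\int N^2e^{-(2-p)m}\le\int N^p\le A .
\]
H\"older's inequality now gives
\[
I_\eta\le\int|F'|^pe^{-p\vp_\eta}
\lesssim A^{p/2}\left(\int e^{pm}\right)^{1-p/2}
\lesssim A^{p/2}\left(\int|F|^pe^{-p\vp_\eta}\right)^{1-p/2}.
\]
Taking the infimum over $F$ we get $I_\eta\lesssim A^{p/2}I_\eta^{1-p/2}$, and
\eqref{goal} follows. \qed

\subsection{Local extension and the proof of Theorem~\ref{sing-thm}}

For singular uniformly flat hypersurfaces, an $L^2$ form of the next lemma is
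the local extension theorem of \cite{pv}.

\begin{lem}\label{local-lem}
Suppose that $\log|T|$ has bounded mass and that $W$ satisfies {\rm(R)}. There
are $\rho,C>0$ such that, for every $a\in\C^n$ and $f\in\co(B(a,3))$, some $G$
holomorphic near $\overline{B(a,\rho)}$ satisfies
\[
\max_{\overline{B(a,\rho)}}|f+TG|\le C\sup_{W\cap B(a,1)}|f| .
\]
(The supremum over the empty set is $0$.)
\end{lem}

\begin{proof}
Translate $a$ to $0$ and replace $T$ by $T_a$. By Lemma~\ref{s-lem}(1), it
suffices to find $\rho$ and $C$ that work for all $T_a$ close to a given element
$S$ of the closure of the family. The divisor of $S$ is reduced, by (R). If
$S(0)\ne0$, take $\rho$ small and $G=-f/T_a$.

Otherwise choose unitary coordinates $(z',z_n)$ and a polydisk
$U\times U'\Subset B(0,1)$, centered at $0$, such that $S$ has no zeros on
$\overline U\times\di U'$. On this polydisk, $S$ and all nearby $T_a$ are units
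times monic polynomials in $z_n$, of a common degree $d$ and with roots in $U'$.
By Weierstrass division we can choose $G$ so that $f+T_aG$ is a polynomial in
$z_n$ of degree less than $d$, with coefficients in $\co(U)$.

The discriminant belonging to $S$ is not identically zero. So there are
$e\in\C^{n-1}$ and a small $\rho>0$ such that the disks
$z'+\overline\D e$, $|z'|\le\rho$, lie in $U$ and the discriminant has no zeros
on their boundaries. Over these boundaries the roots belonging to nearby $T_a$
are uniformly separated. Lagrange's formula therefore bounds the coefficients of
$f+T_aG$ there by $C\sup_{W\cap B(0,1)}|f|$. By the maximum principle, the same
bound holds for $|z'|\le\rho$.
\end{proof}

To prove Theorem~\ref{sing-thm}, apply the lemma to $fe^{-q}$, where $q$ is
given by \eqref{potential} for $\vp$. For $x\in W$, the sub-mean value
inequality on an analytic set reads
\[
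|fe^{-q}|^p(x)\le C_n\int_{W\cap B(x,1)}|fe^{-q}|^p .
\]
Hence
\[
N_\rho f(a)^p\lesssim\int_{W\cap B(a,2)}|f|^pe^{-p\vp}.
\]
Integrate in $a$ and apply Theorem~\ref{trace-thm}. \qed

\section{Unbounded curvature: The proof of Theorem~\ref{lower-thm}}
\label{lower-section}

In this section $W$ is smooth and uniformly flat. By \cite{osv}, its area in
unit balls is bounded, so $\lambda$ is defined; we take $\ve=1$. Also, in a
neighborhood of fixed size of any of its points, $W$ is a graph of bounded slope
over its tangent space. Finally, by \cite[Lemma 4.11]{pv} and
Lemma~\ref{sharp-lem},
\begin{equation}\label{dT}
|dT|\gtrsim e^\lambda\quad\text{on }W .
\end{equation}

We use two forms of the Ohsawa--Takegoshi theorem. In both, the integrand on the
right is taken to be $0$ where the given function vanishes.

\begin{enumerate}
\item[(E1)] If $\Psi-\delta\lambda$ is plurisubharmonic for some $\delta>0$,
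then each $f\in\co(W)$ has an extension $F$ with
\[
\int_{\C^n}|F|^2e^{-2\lambda-\Psi}\le C(n,\delta)\int_W|f|^2|dT|^{-2}e^{-\Psi}.
\]
\item[(E2)] Let $B\subset\C^{n-1}$ be a ball, $\psi(t,y)$ a plurisubharmonic
function on $B\times\C^n$, $c>0$ and $0<p\le2$. For each $g\in\co(B)$ there is
$G\in\co(B\times\C^n)$ with $G(\cdot,0)=g$ and
\[
\int_{B\times\C^n}|G|^pe^{-\psi-c|y|^2}\le C(n,c)\int_B|g|^pe^{-\psi(\cdot,0)}.
\]
\end{enumerate}
Statement (E1) is proved in \cite{var}; see also \cite{pv}. For $p=2$, (E2)
follows by $n$ successive extensions from hyperplanes, using the same theorem on
$B\times\C^j$. The passage to $p<2$ is due to Berndtsson and P\u aun \cite{bp};
see also \cite{gz}.

Choose $\alpha<1$ satisfying \eqref{density} and put $u=v+(1-\alpha)\vp$. Then
\[
\vp=\lambda+u+O(1),
\]
and by (L) the function $pu-2c|z|^2$ is plurisubharmonic for some $c>0$. Let
$0\ne f\in\lf^p_\vp(W)$, and write $\|f\|^p=\int_W|f|^pe^{-p\vp}$.

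The iteration of \cite{bp} loses the factor $p/2$ because it uses a
plurisubharmonic majorant of $\log|f|$. We construct a majorant of
$\log|f|-\lambda$ instead. Extension from a diagonal is used in the same spirit
in \cite{del}, and the conclusion is akin to Siu's uniform global generation of
multiplier ideals \cite{siu}.

\begin{lem}\label{majorant}
There is a function $H$ on $\C^n$ such that $\log H$ is plurisubharmonic,
\[
|f|^pe^{-p\lambda}\lesssim H\ \text{ on }W,\qquad\text{and}\qquad
\int_{\C^n}He^{-pu}\lesssim\|f\|^p .
\]
\end{lem}

\begin{proof}
Choose a small ball $B\subset\C^{n-1}$ centered at $0$ and graph
parameterizations $\gamma_j:B\to W$ of bounded slope, such that the sets
$\gamma_j(\frac12B)$ cover $W$ and the sets $\gamma_j(B)$ have bounded overlap.
Let $x_j=\gamma_j(0)$. By \eqref{potential} there is a holomorphic $q_j$ with
$\Re q_j=\lambda+O(1)$ on $B(x_j,3)$.

Apply (E2) to $g=(fe^{-q_j})\circ\gamma_j$ and
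\[
\psi(t,y)=pu(z)-2c|z-x_j|^2,\qquad z=\gamma_j(t)+y .
\]
Since $|y|^2\le2|z-x_j|^2+C$, we have $\psi+c|y|^2\le pu(z)+C$. In the variables
$(t,z)$ we thus obtain $G_j\in\co(B\times\C^n)$ with $G_j(t,\gamma_j(t))=g(t)$
and
\[
\int_{B\times\C^n}|G_j(t,z)|^pe^{-pu(z)}\lesssim\int_{\gamma_j(B)}|f|^pe^{-p\vp}.
\]
Set
\[
H(z)=\sum_j\int_B|G_j(t,z)|^p\,dV(t).
\]
The bound on $\int He^{-pu}$ follows by summing over $j$. As $u$ is locally
bounded above, the sub-mean value property in $z$ shows that
$\sum_j\int_B\sup_{z\in K}|G_j|^p<\infty$ for compact $K$. Hence $H$ is
continuous. Being a sum of integrals of the functions $|G_j(t,\cdot)|^p$, it has
a plurisubharmonic logarithm. Finally, if $z=\gamma_j(t)$ with $t\in\frac12B$,
the sub-mean value property in $t$ gives
$|f(z)|^pe^{-p\lambda(z)}\simeq|G_j(t,z)|^p\lesssim H(z)$.
\end{proof}

Now let $\Psi=pu+\frac{2-p}p\log H$. Since $\cl\lambda$ is bounded,
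$\Psi-\delta\lambda$ is plurisubharmonic for small $\delta$. By \eqref{dT} and
Lemma~\ref{majorant}, on $W$ we have
\[
|f|^2|dT|^{-2}e^{-\Psi}\lesssim(|f|e^{-\lambda})^2H^{-(2-p)/p}e^{-pu}
\lesssim|f|^pe^{-p\vp}.
\]
Let $F$ be the extension given by (E1). By H\"older's inequality,
\[
\int_{\C^n}|F|^pe^{-p\lambda-pu}\le
\left(\int_{\C^n}|F|^2e^{-2\lambda-\Psi}\right)^{p/2}
\left(\int_{\C^n}He^{-pu}\right)^{1-p/2}\lesssim\|f\|^p .
\]
This proves Theorem~\ref{lower-thm}. \qed

\section{Sharpness: The proof of Theorem~\ref{sharp-thm}}\label{sharp-section}

\subsection{Lower bounds for the critical densities}

In the first three rows of the table, the lower bounds follow from
Theorems~\ref{sing-thm} and \ref{lower-thm} and, for $p>2$, from
\cite[Theorem 1]{osv} and Proposition~\ref{compare}.

For the last row, let \eqref{density} hold with $\alpha<p/2$. After a bounded
change of $\vp$ we have $\alpha\vp=\lambda+v$. Let $0\ne f\in\lf^p_\vp(W)$ and
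$\vp_\eta=\vp+\eta|z|^2$. By Theorem~\ref{lower-thm}, $f$ has extensions
$F\in\BF^p_{\vp_\eta}(\C^n)$. Given one of them, apply (E1) with
\[
\Psi=p\vp_\eta-2\lambda+(2-p)\log|F|,\qquad\delta=p/\alpha-2 .
\]
By \eqref{dT} we get an extension $F'$ with
$\int|F'|^2|F|^{p-2}e^{-p\vp_\eta}\lesssim\|f\|^p$. As in the proof of
Theorem~\ref{trace-thm}, H\"older's inequality gives $I_\eta\lesssim\|f\|^p$
uniformly in $\eta$, and we let $\eta\to0$.

\subsection{Upper bounds for the critical densities}

It suffices to give examples in $\C$ or $\C^2$. Indeed, one may take the product
with $\C^l$ and add $|z''|^2$ to the weight, where $z''\in\C^l$. If $f$, regarded
as independent of $z''$, has an extension of finite norm, then almost every slice
of that extension is an extension of finite norm in the original space.

\subsubsection*{The value $1$}

Let $\vp=|z|^2$ on $\C$ and let $W$ be a lattice of density greater than $1$. By
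Jensen's formula, a function in $\BF^p_\vp(\C)$ that vanishes on
$W\setminus\{0\}$ is identically zero. So $W$ is not interpolating.

\subsubsection*{The value $p/2$}

Let $\vp=\frac1p\log(1+|z|^2)$ on $\C$ and $W=\{0\}$. Then (U) holds and
$\cd_\vp(W)\le p/2$, but $\BF^p_\vp(\C)=\{0\}$.

\medskip

In the next two examples $2<p\le\infty$, and we fix $\theta$ with
$2/p<\theta<1$. The coordinates in $\C^2$ are $(z,w)$, and $W=\{z=0\}$. In both
examples $\vp-\frac12|z|^2$ is plurisubharmonic. Since
$\cl(\log|z|)_r=O(r^{-2})$, it follows that $\cd_\vp(W)=D^+(W)=0$. Both rest on
an idea familiar from the counterexamples of Forn\ae ss and Sibony \cite{fs} to
$L^p$ estimates for $\dbar$: a logarithmic pole of mass $\theta<1$ forces a whole
zero.

\subsubsection*{The value $0$ under {\rm(L)}}

Let $\sigma$ be the Weierstrass function of a square lattice $\Lambda$, scaled
so that
\[
|\sigma(w)|^{1-\theta}\simeq\dist(w,\Lambda)^{1-\theta}e^{3|w|^2/4}.
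\]
Put $\vp=|z|^2+|z-w|^2+\theta\log|\sigma(w)|$. Then (L) holds and
$\sigma\in\lf^p_\vp(W)$. On the other hand, let $F\in\BF^p_\vp(\C^2)$. Since
$p\theta>2$, we have $F=\sigma(w)G$ with $G$ entire. Restricting to the lines
$z=w/2+c$, we find that for almost every $c$
\[
G(w/2+c,w)\dist(w,\Lambda)^{1-\theta}e^{|w|^2/4}\in L^p(\C).
\]
This forces $G\equiv0$. Thus $\BF^p_\vp(\C^2)=\{0\}$.

\subsubsection*{The value $0$ under {\rm(U)}}

Write $x=\Re z$, $t=\log|w|$ and $t_+=\max(t,0)$. Let
\[
\Phi(x,t)=A(x^2+t_+^2)+\frac{x\,t_+^3}{x^2+t^2}.
\]
The last term is $C^1$, has bounded second derivatives, and vanishes for
$t\le0$. So we can fix $A\ge1$ such that $\Phi-x^2$ is convex. Put
\[
\tau=\frac{1-\theta}{2A},\qquad a_l=e^{l\tau},\qquad
\Pi(w)=\prod_{l\ge1}\left(1-\frac w{a_l}\right),\qquad E(t)=(1+t_+^2)^{3/4},
\]
and define
\[
\vp(z,w)=\Phi(x,t)+\theta\,(\log|\Pi|)_1(w)+E(t),
\]
the mean being taken over unit disks. The functions $\Phi$ and $E$ are convex,
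have bounded second derivatives, and do not depend on $t$ when $|w|\le1$. The
$a_l$ are uniformly separated. Hence $\vp$ is plurisubharmonic and satisfies (U).

Suppose that $W$ is an interpolation hypersurface. The restriction map is
bounded, by \eqref{submean}. By the open mapping theorem, each $f$ has an
extension $F$ with $\|F\|\lesssim\|f\|$. Let $\phi=\vp(0,\cdot)$. For $|z|\le1$
we have $\vp=\phi+xt_++O(1)$. The Cauchy estimate for
$z\mapsto F(z,w)e^{-zt_+}$ therefore shows that the entire function
$f^*=\frac{\di F}{\di z}(0,\cdot)$ satisfies
\begin{equation}\label{hankel}
\bigl\|(f^*-t_+f)e^{-\phi}\bigr\|_{L^p(\C)}\lesssim\bigl\|fe^{-\phi}\bigr\|_{L^p(\C)}.
\end{equation}

We test this on $f=w^j\Pi(w)$ for large $j$. Let
$d(w)=\min(1,\min_l|1-w/a_l|)$. For $t\ge0$ we have
$\sum_l(t-l\tau)_+=t^2/2\tau-t/2+O(1)$, and hence
\begin{align*}
\log|\Pi|&=\frac{t^2}{2\tau}-\frac t2+\log d+O(1),\\
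(\log|\Pi|)_1&=\frac{t^2}{2\tau}-\frac t2+\log\left(d+|w|^{-1}\right)+O(1).
\end{align*}
By the choice of $\tau$, the terms in $t^2$ cancel in $\log|f|-\phi$. Thus, for
$t\ge0$ and uniformly in $j$,
\[
|f|e^{-\phi}|w|^{2/p}\simeq e^{\ell(t)}\,\Omega(w),
\]
where
\[
\ell(t)=\left(j-\frac{1-\theta}2+\frac2p\right)t-E(t),\qquad
\Omega=\frac d{(d+|w|^{-1})^\theta}\le1 .
\]
The concave function $\ell$ attains its maximum at a point $t_j\to\infty$, and
$-\ell''\simeq t^{-1/2}$ for $t\ge1$. Let $R=t_j^{1/4}$. Then
$\ell(t)=\ell(t_j)+O(1)$ for $|t-t_j|\le R+1$. By concavity,
$\ell(t)\le\ell(t_j)+C-c|t-t_j|/R$ for all $t$. The unit disk contributes $O(1)$
to the norm of $f$, and $\ell(t_j)\ge-1$. Consequently
$\|fe^{-\phi}\|_{L^p}\lesssim R^{1/p}e^{\ell(t_j)}$. By \eqref{hankel}, the
meromorphic function $G=f^*/f$ satisfies
\begin{equation}\label{annulus}
\bigl\|(G-t)\,\Omega\bigr\|_{L^p\left(\{|t-t_j|\le R+1\},\ |w|^{-2}dA\right)}
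\lesssim R^{1/p}.
\end{equation}

In this annulus $G$ has at most simple poles, at the points $a_l$. Suppose that
$|l\tau-t_j|\le R$, and let $c_l$ be the residue of $G\,dw/w$ at $a_l$. In the
coordinate $\zeta=w/a_l-1$, the number $c_l$ is the mean of $\zeta G$ over the
disk $|\zeta|\le1/a_l$. On that disk $\Omega\simeq|\zeta|a_l^\theta$. So
\eqref{annulus} gives
\[
|c_l|\lesssim R^{1/p}a_l^{2/p-\theta}+t_j/a_l .
\]
Since $\theta>2/p$ and $a_l\ge e^{t_j/2}$, the sum of these $|c_l|$ tends to $0$
as $j\to\infty$.

We have $\Omega\simeq1$ where $\dist(t,\tau\Z)\ge\tau/4$. By \eqref{annulus} we
can therefore choose
\[
t'\in[t_j-R,\,t_j-R+1],\qquad t''\in[t_j+R-1,\,t_j+R]
\]
such that the circles $t=t'$ and $t=t''$ avoid the poles and the mean of $|G-t|$
over each is $O(R^{1/p})$. By the residue theorem, the means of $G$ over the two
circles differ by $o(1)$. Hence $2R-2\le t''-t'\lesssim R^{1/p}$, which is false
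for large $j$. This completes the proof of part (a).

\subsection{Singular hypersurfaces without (U)}

In $\C^3$, with coordinates $(z,w,\zeta)$, let $W=\{zw=0\}$ and
\[
\vp=|z|^2+|w|^2+|\zeta|^2+|\zeta(z+w)|^2 .
\]
Then (L) holds, and $\cd_\vp(W)=D^+(W)=0$ as before. For $f=(z-w)g(\zeta)$,
integration in $z$ and $w$ gives
\[
\int_W|f|^2e^{-2\vp}\simeq\int_\C\frac{|g|^2e^{-2|\zeta|^2}}{(1+|\zeta|^2)^2},
\qquad
\int_{\C^3}|f|^2e^{-2\vp}\simeq\int_\C\frac{|g|^2e^{-2|\zeta|^2}}{1+|\zeta|^2}.
\]
Let $g$ be the sum of all the monomials, each normalized in
$L^2(e^{-2|\zeta|^2})$. The first integral is then comparable to $\sum j^{-2}$,
and the second to $\sum j^{-1}=\infty$. Every extension $F=f+zwG$ has $f$ as its
homogeneous part of degree one in $(z,w)$. Since $\vp$ is invariant under
simultaneous rotation of $z$ and $w$, the norm of $F$ on $\C^3$ is at least that
of $f$. This proves part (b). \qed

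\section{An application to spaces of Paley--Wiener type}\label{appl-section}

For a compact convex set $K\subset\R^n$, let $h_K(x)=\max_{\nu\in K}\nu\cdot x$
and consider the weight $\vp(z)=h_K(\Re z)$. The elements of $\BF^p_\vp(\C^n)$
have exponential type, so no equivalent weight satisfies (L). Let
\[
T(z)=\sum_{\nu\in S}c_\nu e^{\nu\cdot z},\qquad c_\nu\ne0,
\]
where $S\subset\Z^n$ is finite, and let $Q$ be the convex hull of $S$. By a
\emph{truncation} of $T$ we mean the sum of the terms whose frequencies lie in a
given face of $Q$, the face $Q$ itself included. The density condition now
becomes a condition on Minkowski sums.

\begin{thm}
Let $0<p\le2$, and suppose that $K=\beta Q+K'$ with $\beta>2/p$ and $K'$ compact
and convex. Then the conclusion of Theorem~\ref{trace-thm} holds for $\vp$ and
the divisor $W$ of $T$. If every truncation of $T$ has a reduced divisor, then
$W$ is an interpolation hypersurface, whatever its singularities.
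\end{thm}

\begin{proof}
The weight $\vp$ is Lipschitz. It therefore differs by a bounded function from a
mollification of itself, which satisfies (U). The functions
$T(a+\cdot)e^{-h_Q(\Re a)}$ are exponential sums with frequencies in $S$, and
their largest coefficient is bounded above and below. They thus lie in a compact
family of nonzero entire functions, and so
\[
(\log|T|)_1=h_Q(\Re z)+O(1).
\]
Since $h_K=\beta h_Q+h_{K'}$, we get $\cd_\vp(W)\le1/\beta<p/2$, and
Theorem~\ref{trace-thm} applies.

By the correspondence between torus orbits and faces
\cite[Chapter 5, Proposition 1.9]{gkz}, every limit of the functions above is a
nonzero multiple of a translate of a truncation of $T$. The last hypothesis
therefore implies (R), and Theorem~\ref{sing-thm} applies.
\end{proof}

\end{document}
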